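\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Weak-Noise Transport Law of the Stochastic Standard Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the weak-noise limit of transport in the standard map at fixed nonlinearity, with no assumption on the dynamics inside the resonant and chaotic zones. For noise of variance $\sigma^2$, the mean hitting times multiplied by $\sigma^2$ converge in $L^2$ as functions of the initial condition. On every KAM circle they converge pointwise to an explicit integral over the rotational invariant circles. The limit is strictly below the Brownian value at every distance, and remains so by a constant factor as the distance tends to zero. The same circles define a resistance $R\in[0,1)$, and the diffusion coefficient satisfies $D_\sigma/\sigma^2\to1/R$. These results prove and quantify the scaling collapse, speed-up and plateau observed numerically by Skardal and Fox.
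\end{abstract}

\section{Introduction}\label{Sec:1}

Area-preserving maps are the simplest models of Hamiltonian motion in which regular and chaotic orbits coexist. The basic example is Chirikov's standard map \cite{Chi} on the cylinder $\T\times\R$, where $\T=\R/\mathbb{Z}$:
\begin{equation}\label{eq:SM}
f(x,y)=\bigl(x+y+\epsilon g(x),\;y+\epsilon g(x)\bigr),\qquad g(x)=\frac{1}{2\pi}\sin(2\pi x).
\end{equation}
Throughout, $\epsilon>0$ is fixed. An invariant circle that winds around the cylinder is called \emph{rotational}, and it blocks motion in the action $y$. For small $\epsilon$, KAM theory provides a Cantor family of such circles. The gaps of this family contain islands, cantori and chaotic layers, whose ergodic properties are largely unknown.

Noise lets orbits cross the circles. The \emph{stochastic standard map} is the Markov chain $Z_n=(x_n,y_n)$ given by
\begin{equation}\label{eq:SSM}
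Z_{n+1}=f\bigl(Z_n+(0,\xi_n)\bigr)=f(Z_n)+(\xi_n,\xi_n),
\end{equation}
where the $\xi_n$ are independent $\mathcal N(0,\sigma^2)$ variables. Skardal and Fox \cite{SF} simulated the time $\tau_a$ needed to move a distance $a$ from the golden-mean circle or from a period-two orbit. They found that the curves $a\mapsto\sigma^2\E\tau_a$ collapse for different $\sigma$, lie near or below the Brownian value $a^2$, and flatten across large resonances. Their analysis is confined to the limit $\epsilon\to0$. Earlier physics work includes series for the diffusion coefficient \cite{RW,KRW} and estimates of its enhancement by islands \cite{LL}. Related staircase profiles appear in simulations of heat conduction in chaotic magnetic fields \cite{HB}.

The rigorous theory has two branches. Averaging theory \cite{FW,DK,BvR} computes weak-noise limits when the invariant sets of the noiseless system are known. The closest result of this kind is due to Drivas, Ginsberg and Grayer \cite{DGG}. They obtain a series-resistance formula for heat conduction across a foliation by invariant tori, and they allow nonintegrable perturbations that vanish with the diffusivity. The second branch \cite{BHN,CKRZ,FI} covers general conservative dynamics. It expresses the answer through $H^1$ first integrals or eigenfunctions, which it leaves unidentified.

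In this paper we compute the limit in a mixed phase space that stays fixed as $\sigma\to0$. Label each rotational circle of irrational rotation number by its mean height $A$, write it as $y=\gamma_A(x)$, and set
\begin{equation}\label{eq:r}
r(A)=\left(\int_\T\frac{dx}{\partial_A\gamma_A(x)}\right)^{-1},
\end{equation}
with $r(A)=0$ if there is no such circle. We show that the circles act as resistors in series, with resistance $r(A)\,dA$. For every starting point on a KAM circle with label $A_0$, and every $a>0$,
\begin{equation}\label{eq:main}
\lim_{\sigma\to0}\sigma^2\E\tau_a
=2p\int_{A_0}^{A_+}(A-A_0)\,r(A)\,dA+2(1-p)\int_{A_-}^{A_0}(A_0-A)\,r(A)\,dA\;<\;a^2 .
\end{equation}
Here $A_\pm$ are the extreme labels of circles lying within vertical distance $a$ of the initial one, and $p=\int_{A_-}^{A_0}r\big/\int_{A_-}^{A_+}r$. We also show, for every $\epsilon$, that the diffusion coefficient $D_\sigma$ of the action obeys
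\begin{equation}\label{eq:mainD}
\lim_{\sigma\to0}\frac{\sigma^2}{D_\sigma}=R:=\int_0^1r(A)\,dA .
\end{equation}
The proofs have two main new steps. Lemma~\ref{lem:structure} shows that the gaps carry no resistance, whatever they contain. Lemma~\ref{lem:slow} shows that no initial condition, however exceptional, allows a positive resistance to be crossed in time $o(\sigma^{-2})$.

Section~\ref{Sec:2} constructs the resistance and describes the first integrals. Section~\ref{Sec:3} proves that the scaled hitting times converge, and Sec.~\ref{Sec:4} derives \eqref{eq:main}. Section~\ref{Sec:5} treats the period-two orbit and proves \eqref{eq:mainD}. Section~\ref{Sec:6} discusses what remains open.

\section{Invariant Circles and Definitions}\label{Sec:2}

Below, \emph{circle} means rotational invariant circle. We use the following classical facts about area-preserving twist maps \cite{Her,MF}. Every invariant Jordan curve winding around the cylinder is the graph of a Lipschitz function, with a uniform Lipschitz constant (Birkhoff). Two circles intersect if and only if their rotation numbers agree. Each irrational rotation number is carried by at most one circle. Since $\int g=0$, every Jordan curve winding around the cylinder meets its image. We also note that $f$ commutes with $(x,y)\mapsto(x,y+1)$, and so acts on $\T^2$. Constants $c,C>0$ may depend on $\epsilon$ and other fixed data, but never on $\sigma\in(0,\frac14]$.

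Let $\cA$ be the set of mean heights $A=\int_\T\gamma_A$ of the circles $\Gamma_A=\{y=\gamma_A(x)\}$ with irrational rotation number $\omega(A)$. This set is $1$-periodic and differs from its closure by a countable set. Both $\gamma_A(x)$ and $\omega(A)$ increase strictly with $A\in\cA$. The motion on $\Gamma_A$ is given by the uniformly bi-Lipschitz map
\[
h_A(x)=x+\gamma_A(x)+\epsilon g(x),\qquad h_A^{-1}(x)=x-\gamma_A(x).
\]
We extend $\gamma_A$ to $A\in\overline\cA$ by monotone limits, and across the gaps by linear interpolation. If $\cA$ is empty we put $\gamma_A\equiv A$. Then $\int_\T\gamma_A=A$ for all $A\in\R$, and $\gamma_A(x)$ is nondecreasing in $A$ and uniformly Lipschitz in $x$. It is therefore jointly continuous. The region between the graphs with labels $A<B$ has area $B-A$.

By monotonicity $J_A(x)=\partial_A\gamma_A(x)$ exists almost everywhere, and $\int_\T J_A\le1$ by Fatou's lemma. Thus \eqref{eq:r} makes sense for almost every $A\in\cA$, with the convention $1/\infty=0$. We set $r=0$ off $\cA$. The Cauchy--Schwarz inequality gives $r\le1$, with equality only if $J_A\equiv1$. Define
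\[
s(A)=\int_0^Ar(B)\,dB,\qquad S\bigl(x,\gamma_A(x)\bigr)=s(A).
\]
If $\gamma_A(x)=\gamma_B(x)$, then $[A,B]$ contains at most one point of $\cA$, so $S$ is well defined. It is continuous, and $S-Ry$ is periodic. Up to a constant, $S(z)$ is the resistance of the circles below $z$. Since $f$ preserves both sides of each circle, $S\circ f=S$.

A \emph{first integral} is a function $u\in H^1_{\rm loc}(\T\times\R)$ with $u\circ f=u$ almost everywhere. With $\partial'=\partial_x+\partial_y$, Eq.~\eqref{eq:SSM} gives
\begin{equation}\label{eq:twist}
\partial_y(u\circ f)=(\partial'u)\circ f
\end{equation}
in the sense of distributions.

\begin{lemma}\label{lem:S}
The function $S$ is a first integral, and for every integrable $F$,
\begin{equation}\label{eq:energyS}
\int_{\T\times\R}F(S)\,(\partial_yS)^2=\int_\R F(t)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
For almost every $x$ we have $0<J_A(x)<\infty$ for $r\,dA$-almost every $A$. For such $x$, the function $S(x,\cdot)$ is a distribution function of the image of $r\,dA$ under the monotone map $A\mapsto\gamma_A(x)$. By the change of variables formula this image is absolutely continuous, with density $r(A)/J_A(x)$ at $y=\gamma_A(x)$. Hence the left side of \eqref{eq:energyS} equals
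\[
\int_\R F(s(A))\,r(A)^2\int_\T\frac{dx}{J_A(x)}\,dA=\int_\R F(s(A))\,r(A)\,dA=\int_\R F .
\]
In particular $\partial_yS\in L^2_{\rm loc}$, and then $\partial'S\in L^2_{\rm loc}$ by \eqref{eq:twist}.
\end{proof}

We do not assume that the circles are smooth, but those that carry resistance have some regularity.

\begin{lemma}\label{lem:good}
For almost every $A$ with $r(A)>0$, the following hold.
\begin{enumerate}
\item[(a)] The map $\vartheta_A(x)=\int_0^xJ_A\big/\int_0^1J_A$ conjugates $h_A$ to the rotation by $\omega(A)$. Both $\vartheta_A$ and its inverse are absolutely continuous.
\item[(b)] The map $\vartheta_A$ is H\"older continuous with exponent $2/3$.
\end{enumerate}
Moreover, the preimage under $\omega$ of a Lebesgue null set is $r\,dA$-null.
\end{lemma}

\begin{proof}
Take $B\downarrow A$ in $\cA$ and put $\Delta=\gamma_B-\gamma_A$, so that $h_B=h_A+\Delta$. By \eqref{eq:SSM} we have $\gamma_B(h_Bx)=\gamma_A(h_Ax)+\Delta(x)$, which can be written as
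\[
\Delta(h_Bx)=h_A^{-1}\bigl(h_Ax+\Delta(x)\bigr)-x .
\]
Divide by $B-A$. The right side tends to $J_A/h_A'$ almost everywhere. The left side tends to $J_A\circ h_A$ in measure, because the $h_B$ are uniformly bi-Lipschitz and converge uniformly. So $J_A\,dx$ is $h_A$-invariant. Since $J_A>0$ almost everywhere, (a) follows.

Suppose $A<B$ both satisfy (a). Integrating $\vartheta_A\circ h_B-\vartheta_A$ against the $h_B$-invariant measure $d\vartheta_B$ gives
\[
\omega(B)-\omega(A)=\int_\T\bigl[\vartheta_A(h_Ax+\Delta(x))-\vartheta_A(h_Ax)\bigr]\,\vartheta_B'(x)\,dx .
\]
Extend $\omega$ to a monotone function on $\R$. For almost every $A$ under consideration, $\omega'(A)$ exists and is finite. By Lusin's theorem we may also choose such $B\downarrow A$ with $J_B\to J_A$ almost everywhere. As $\vartheta'\ge J$, Fatou's lemma yields
\[
\omega'(A)\ge\int_\T J_A(h_Ax)\,J_A(x)^2\,dx\ge c\int_\T J_A^3>0 .
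\]
Thus $J_A\in L^3$, which gives (b). The last assertion holds because the derivative of a monotone function vanishes almost everywhere on the preimage of a null set.
\end{proof}

We call $\Gamma_A$ \emph{good} if $r(A)>0$ and (a) and (b) hold. If $R>0$, the values of $S$ on good circles have full measure in $\R$. A constant invariant density would make $h_A$ a rotation and $\gamma_A$ constant, which is impossible for $\epsilon>0$. Hence
\begin{equation}\label{eq:rless}
r<1\ \text{ almost everywhere},\qquad 0\le R<1 .
\end{equation}

We identify an $H^1_{\rm loc}$ function with its precise representative \cite{EG}. This is defined, as an approximate limit, outside a set of zero length, and it gives the trace on each Lipschitz graph. It is absolutely continuous on almost every vertical line and on almost every round circle with a given center. Statements about its values on a rectifiable curve are meant almost everywhere with respect to length. For a first integral $u$, let
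\[
\Phi(A)=\int_\T u(x,\gamma_A(x))\,dx,\qquad e(A)=\int_\T\int_{\gamma_0(x)}^{\gamma_A(x)}(\partial_yu)^2\,dy\,dx,
\]
and let $\cC$ be the set of $A\in\cA$ for which $u$ is constant on $\Gamma_A$. Traces depend continuously on $A$, so $\cC$ is relatively closed in $\cA$.

\begin{lemma}\label{lem:structure}
Let $u$ be a first integral.
\begin{enumerate}
\item[(a)] Suppose $u\le\alpha$ on one Lipschitz graph and $u\ge\beta>\alpha$ on a disjoint one. Then for almost every $\lambda\in(\alpha,\beta)$ there is $A\in\cC$ such that $\Gamma_A$ lies between the graphs and $\Phi(A)=\lambda$.
\item[(b)] For $A<B$ in $\cC$,
\begin{equation}\label{eq:ohm}
\bigl(\Phi(B)-\Phi(A)\bigr)^2\le\bigl(s(B)-s(A)\bigr)\bigl(e(B)-e(A)\bigr).
\end{equation}
\item[(c)] If $R>0$, there is $\varphi_u\in H^1_{\rm loc}(\R)$ with $u=\varphi_u(S)$ on every good circle. For bounded, compactly supported $F$,
\begin{equation}\label{eq:proj}
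\int_{\T\times\R}\partial_yu\;F(S)\,\partial_yS=\int_\R\varphi_u'\,F .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First, two rectifiable curves on which an $H^1_{\rm loc}$ function $w$ takes different constant values are disjoint. Otherwise almost every small round circle of radius $\rho$ about a common point would carry both values. The integral of $|\nabla w|^2$ along it would be at least $c/\rho$, which is not integrable at $\rho=0$.

Replacing $u$ by $-u$ if necessary, assume that the first graph is the lower one. Let $w$ equal $\alpha$ below it, $\beta$ above the second, and $\min(\max(u,\alpha),\beta)$ in between. Then $w\in H^1_{\rm loc}$. By the coarea formula, $\{w<\lambda\}$ has finite perimeter for almost every $\lambda\in(\alpha,\beta)$. View the cylinder as a punctured plane, with the lower end at the origin. The essential boundary of a bounded planar set of finite perimeter is, up to zero length, a countable union of rectifiable Jordan curves, and their interiors cover the set up to zero area \cite{ACMM}. One of these curves, $K_\lambda$, must surround the origin. At a point of the essential boundary the approximate limit of $w$ can only be $\lambda$, so $w=\lambda$ on $K_\lambda$. By the first paragraph $K_\lambda$ lies strictly between the graphs, and hence $u=\lambda$ on $K_\lambda$.

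By invariance $u=\lambda$ on $f(K_\lambda)$ as well, so the sets $K_\lambda\cup f(K_\lambda)$ are pairwise disjoint. The Jordan curves $K_\lambda$ and $f(K_\lambda)$ meet. If they differ, their union contains a triod, that is, three arcs joined only at a common endpoint. Moore's theorem \cite{Moo} states that a disjoint family of triods in the plane is countable. (It is applied to level sets in a similar way in \cite{ABC}.) Thus $K_\lambda$ is an invariant circle for almost every $\lambda$. These circles are disjoint, so only countably many have rational rotation number.

(b) The increment of $\Phi$ over an interval is the integral of $\partial_yu$ over a region whose area is the length of that interval. So $\Phi$ is absolutely continuous, and likewise $e$. For $A_1<A_2$ in $\cC$, the Cauchy--Schwarz inequality on each vertical segment gives
\[
\bigl(\Phi(A_2)-\Phi(A_1)\bigr)^2\int_\T\frac{dx}{\gamma_{A_2}-\gamma_{A_1}}\le e(A_2)-e(A_1).
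\]
Dividing by $A_2-A_1$ and using Fatou's lemma, we get $(\Phi')^2\le r\,e'$ almost everywhere on $\cC$. By (a), the set $\Phi(\cC\cap[A,B])$ contains almost every number between $\Phi(A)$ and $\Phi(B)$. Therefore
\[
|\Phi(B)-\Phi(A)|\le\int_{\cC\cap[A,B]}|\Phi'|\le\int_A^B\sqrt{r\,e'},
\]
and \eqref{eq:ohm} follows from Cauchy--Schwarz.

(c) By Lemma~\ref{lem:good}(a), the motion on a good circle is ergodic with respect to length, so its label lies in $\cC$. By \eqref{eq:ohm}, the rule $\varphi_u(s(A))=\Phi(A)$ for good labels defines a function on a dense set, and the sums $\sum(\Delta\varphi_u)^2/\Delta s$ over partitions of a bounded interval are bounded. So $\varphi_u$ extends to an $H^1_{\rm loc}$ function. The proof of Lemma~\ref{lem:S} shows that the measure $\partial_yS\,dx\,dy$ is the image of $r\,dA\,dx$. Hence $u=\varphi_u(S)$ almost everywhere on $\{\partial_yS\ne0\}$. Both sides are absolutely continuous on almost every vertical line, so $\partial_yu=\varphi_u'(S)\,\partial_yS$ almost everywhere on that set. Now apply \eqref{eq:energyS}.
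\end{proof}

\section{Hitting Times and Averaging}\label{Sec:3}

For a bounded open set $\Omega$ of area $|\Omega|$, let
\[
\tau_\Omega=\min\{n\ge0: Z_n\notin\Omega\},\qquad T_\Omega^\sigma(z)=\sigma^2\,\E_z\tau_\Omega .
\]
This section adapts standard energy methods \cite{Nash,BHN,INRZ} to a discrete chain whose noise acts in one direction only.

Write $Uu=u\circ f$. Let $Q$ and $Q'$ be the averaging operators for the shifts $(0,\xi)$ and $(\xi,\xi)$, and put $H=Q^{1/2}$ and $N=QQ'$. By \eqref{eq:SSM}, the transition operator satisfies
\begin{equation}\label{eq:P}
P=QU=UQ',\qquad P^2=UNU .
\end{equation}
The operator $N$ is convolution with a nondegenerate Gaussian, and its Fourier multiplier obeys $0<\hat N(k)\le e^{-c\sigma^2|k|^2}$. Unmarked norms and inner products are those of $L^2$, on the cylinder or on $\T^2$ as appropriate.

\begin{lemma}\label{lem:nash}
For $n\ge2$ and any initial point, $Z_n$ has a density $\rho_n$ with $\|\rho_n\|^2\le C(t^{-1}+t^{-1/2})$, where $t=n\sigma^2$. Moreover $\sup T_\Omega^\sigma\le C(|\Omega|+|\Omega|^2+\sigma^2)$. The constants are absolute.
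\end{lemma}

\begin{proof}
Let $a_j=\|\rho_{2j}\|^2$. By \eqref{eq:P}, $a_1\le C\sigma^{-2}$ and $a_{j+1}=\|NU^{-1}\rho_{2j}\|^2$. The Fourier transform of a probability density is bounded by $1$. Split the frequencies at the radius $L$ where $e^{-2c\sigma^2L^2}=j/(j+2)$, so that $L^2\le C/(j\sigma^2)$. This gives
\[
a_{j+1}\le\frac{j}{j+2}\,a_j+\frac{C}{j+2}\,(L^2+L).
\]
Multiplying by $(j+1)(j+2)$ and summing proves the first bound for even $n$. It follows for odd $n$ because $\|\rho_n\|$ is nonincreasing. Next, $\Prob_z(Z_n\in\Omega)\le|\Omega|^{1/2}\|\rho_n\|\le\frac12$ once $n\ge2$ and $t\ge C(|\Omega|+|\Omega|^2)$. The Markov property gives the second bound.
\end{proof}

Define the quadratic forms
\[
\cE_\sigma(u)=\frac1{2\sigma^2}\int\E_z\bigl(u(Z_1)-u(z)\bigr)^2dz,\qquad
\cI_\sigma(u)=\frac1{2\sigma^2}\ip{u}{(2-Q-Q')u}.
\]
For $u\in L^2$, polarizing $\ip{u}{Pu}=\ip{Hu}{HUu}$ and using $U^{-1}QU=Q'$ gives
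\begin{equation}\label{eq:energy}
\cE_\sigma(u)=\frac{\ip{u}{(1-P)u}}{\sigma^2}=\cI_\sigma(u)+\frac{\|H(u-Uu)\|^2}{2\sigma^2}.
\end{equation}
The Fourier multiplier of $\cI_\sigma$ is at least $c\min(|k|^2,\sigma^{-2})$. As $\sigma\downarrow0$ it increases to that of $\cI_0(u)=\frac14\|\partial_yu\|^2+\frac14\|\partial'u\|^2$.

\begin{lemma}\label{lem:compact}
Let $\sigma\to0$ along a sequence. Let $u_\sigma$ be functions on $\T^2$, or functions supported in a fixed bounded set, with $\|u_\sigma\|+\cI_\sigma(u_\sigma)\le C$. Then a subsequence converges in $L^2$ to some $u\in H^1$. Along it, $\cI_0(u)\le\liminf\cI_\sigma(u_\sigma)$, and for all $v\in H^1$,
\[
\sigma^{-2}\ip{v}{(1-Q)u_\sigma}\to\tfrac12\ip{\partial_yv}{\partial_yu},\qquad
\sigma^{-2}\ip{v}{(1-Q')u_\sigma}\to\tfrac12\ip{\partial'v}{\partial'u}.
\]
If $\cE_\sigma(u_\sigma)$ is also bounded, then $u$ is a first integral.
\end{lemma}

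\begin{proof}
Frequencies $|k|>L$ contribute at most $C(L^{-2}+\sigma^2)$ to $\|u_\sigma\|^2$, which gives compactness. Fatou's lemma gives the bound on $\cI_0(u)$. The functions $\sigma^{-1}(1-Q)^{1/2}u_\sigma$ are bounded and converge weakly to $2^{-1/2}|\partial_y|u$, while $\sigma^{-1}(1-Q)^{1/2}v$ converges strongly to $2^{-1/2}|\partial_y|v$. The same reasoning applies to $Q'$. Finally, a bound on $\cE_\sigma$ gives $\|H(u_\sigma-Uu_\sigma)\|\le C\sigma$, so $Uu=u$.
\end{proof}

Let $V_\Omega$ be the space of first integrals that vanish almost everywhere outside $\Omega$.

\begin{theorem}\label{thm:collapse}
For every $\epsilon$ and every bounded open $\Omega$, the functions $T^\sigma_\Omega$ converge in $L^2$ as $\sigma\to0$. The limit is the unique $T_\Omega\in V_\Omega$ such that
\begin{equation}\label{eq:weak}
\tfrac12\int\partial_yT_\Omega\,\partial_yv=\int v\qquad\text{for all }v\in V_\Omega .
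\end{equation}
It satisfies $0\le T_\Omega\le C(|\Omega|+|\Omega|^2)$ with an absolute constant $C$.
\end{theorem}

\begin{proof}
The function $u_\sigma=T_\Omega^\sigma$ vanishes outside $\Omega$ and solves $(1-P)u_\sigma=\sigma^2$ in $\Omega$. So $\cE_\sigma(u_\sigma)=\int u_\sigma$, which is bounded by Lemma~\ref{lem:nash}. By Lemma~\ref{lem:compact}, every sequence $\sigma\to0$ has a subsequence with a limit $u\in V_\Omega$. For $v\in V_\Omega$, invariance and \eqref{eq:P} give
\[
\int v=\sigma^{-2}\ip{v}{(1-UQ')u_\sigma}=\sigma^{-2}\ip{v}{(1-Q')u_\sigma}\to\tfrac12\ip{\partial'v}{\partial'u}.
\]
By \eqref{eq:twist} this is \eqref{eq:weak}. The difference of two solutions has zero $y$-derivative and bounded support, so it vanishes. The upper bound comes from Lemma~\ref{lem:nash}.
\end{proof}

\section{Rescaling and the Transport Law}\label{Sec:4}

Theorem~\ref{thm:collapse} says nothing yet about orbits started on a given circle, since a circle has zero area. To reach such orbits we show that $S$ varies slowly from every initial point.

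\begin{lemma}\label{lem:slow}
If $R>0$, then for every $\delta>0$,
\[
\lim_{t\to0}\ \limsup_{\sigma\to0}\ \sup_z\ \Prob_z\Bigl(\max_{n\le t/\sigma^2}|S(Z_n)-S(z)|\ge\delta\Bigr)=0 .
\]
\end{lemma}

\begin{proof}
It suffices to treat sequences $\sigma\to0$ and time horizons $n_\sigma\ge1$ with $\sigma^2n_\sigma\to0$. Put $\kappa=\min(\sigma,1/n_\sigma)$, so that $\kappa/\sigma^2\to\infty$. Let $F$ be $\cos(2\pi S/R)$ or $\sin(2\pi S/R)$, a continuous first integral on $\T^2$. Set
\[
u=\kappa\sum_{n\ge0}(1+\kappa)^{-n-1}P^nF,\qquad v=u-F .
\]
Then $u$ is continuous, $|u|\le1$, $\int v=0$, and
\begin{equation}\label{eq:res}
Pu-u=\kappa v,\qquad \kappa v+(1-P)v=-(1-Q)F .
\end{equation}
Steps 1--3 prove that $\sup|v|\to0$.

\emph{Step 1: the energy of $v$ tends to zero.} Pairing \eqref{eq:res} with $v$ gives
\[
\kappa\sigma^{-2}\|v\|^2+\cE_\sigma(v)=-\sigma^{-2}\ip{v}{(1-Q)F}\le\|\partial_yF\|\,\cI_\sigma(v)^{1/2}.
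\]
So $\cE_\sigma(v)$ is bounded and $\|v\|\to0$. By Lemma~\ref{lem:compact} the middle expression tends to zero, and hence $\cE_\sigma(v)\to0$.

Since $F$ is uniformly continuous, \eqref{eq:res} also gives $v=P^2v+o(1)$ uniformly. We have $N(Uv-v)=Q'H\,[H(Uv-v)]$, and $Q'H$ maps $L^2$ to $L^\infty$ with norm at most $C/\sigma$. By \eqref{eq:energy}, $\sup|N(Uv-v)|\le C\cE_\sigma(v)^{1/2}$. Together with \eqref{eq:P} this yields
\begin{equation}\label{eq:smooth}
v=(Nv)\circ f+o(1)\qquad\text{uniformly}.
\end{equation}

\emph{Step 2: a large value of $v$ propagates to a good circle.} Suppose that $v(z_\sigma)\ge4\eta>0$ along a subsequence. Negative values are handled by changing the sign of $F$. By periodicity we may assume $S(z_\sigma)\to s_0$. Choose $\delta'>0$ so that $F$ oscillates by at most $\eta$ on $\{|S-s_0|\le\delta'\}$. Let $\tau$ be the exit time of the chain, started at $z_\sigma$, from
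\[
O=\{z: u(z)>u(z_\sigma)-\eta,\ |S(z)-s_0|<\delta'\}.
\]
On $O$ we have $v\ge2\eta$, so $u(Z_{n\wedge\tau})$ is a bounded submartingale by \eqref{eq:res}. Hence $u(Z_\tau)>u(z_\sigma)-\eta$ with probability at least $\eta/(2+\eta)$, and on this event $|S(Z_\tau)-s_0|\ge\delta'$. The probability that $|\xi_n|>\sigma^{1/2}$ for some $n<\tau$ is at most $2e^{-1/(2\sigma)}\E\tau$, which tends to zero by Lemma~\ref{lem:nash}. So for small $\sigma$ we can fix a path with $|S(Z_\tau)-s_0|\ge\delta'$ and with $|\xi_n|\le\sigma^{1/2}$ for all $n<\tau$.

Let $M=\lfloor c_0\log(1/\sigma)\rfloor$, with $c_0>0$ small in terms of the Lipschitz constant of $f$, and let
\[
\Lambda_M(\omega)=\frac1M\sum_{j=1}^M\log\frac1{\operatorname{dist}(j\omega,\mathbb Z)} .
\]
The integral of $\Lambda_M$ over $[0,1]$ is finite and independent of $M$. By Fatou's lemma, along any given sequence of $M$ we have $\liminf\Lambda_M(\omega)<\infty$ for almost every $\omega$. Applying Lemma~\ref{lem:good} and passing to a subsequence twice, we find good circles $\Gamma^\pm$, independent of $\sigma$, with $0<\pm(S(\Gamma^\pm)-s_0)<\delta'$ and with $\Lambda_M$ bounded at both rotation numbers.

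The path crosses one of these circles, say $\Gamma_A$. Only the shift $(0,\xi_n)$ can cause a crossing, so some $Z_n$ with $n<\tau$ is within $\sigma^{1/2}$ of a point $\zeta\in\Gamma_A$. By the choice of $c_0$,
\[
|Z_{n+j}-f^j\zeta|\le\sigma^{1/4}\qquad\text{for }0\le j\le\min(M,\tau-n).
\]
The distance from $Z_\tau$ to $\Gamma_A$ is bounded below, so $\tau-n>M$. By \eqref{eq:smooth}, the points $z_j=f(Z_{n+j-1})$ then satisfy
\begin{equation}\label{eq:points}
Nv(z_j)\ge\eta,\qquad|z_j-f^j\zeta|\le C\sigma^{1/4},\qquad1\le j\le M .
\end{equation}

\emph{Step 3: these values cost a fixed amount of energy.} We work on $\T^2$. By Cauchy--Schwarz in Fourier space, and since $\int v=0$,
\begin{align*}
\eta^2\le\Bigl|\frac1M\sum_jNv(z_j)\Bigr|^2
&\le C\,\cI_\sigma(v)\sum_{k\ne0}\frac{e^{-c\sigma^2|k|^2}}{|k|^2}\Bigl|\frac1M\sum_je^{ik\cdot z_j}\Bigr|^2\\
&\le \frac{C\,\cI_\sigma(v)}{M^2}\sum_{i,j}\Bigl(1+\log\frac1{|z_i-z_j|+\sigma}\Bigr).
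\end{align*}
For the last inequality, write $e^{-c\sigma^2|k|^2}|k|^{-2}=\int_{c\sigma^2}^\infty e^{-t|k|^2}dt$ and use the Gaussian bound for the heat kernel.

The terms with $i=j$ sum to at most $CM\log(1/\sigma)\le CM^2$. For $i\ne j$, Lemma~\ref{lem:good} gives
\[
d_{ij}:=|f^i\zeta-f^j\zeta|\ge c\operatorname{dist}\bigl((i-j)\omega(A),\mathbb Z\bigr)^{3/2}.
\]
If $d_{ij}\ge\sigma^{1/8}$, then $|z_i-z_j|\ge d_{ij}/2$ by \eqref{eq:points}. Otherwise $\sigma\ge d_{ij}^8$. In both cases the summand is at most $C(1+\log(1/d_{ij}))$. So the terms with $i\ne j$ sum to at most $CM^2(1+\Lambda_M(\omega(A)))\le CM^2$. We obtain $\eta^2\le C\cI_\sigma(v)$, contradicting Step~1. Thus $\sup|v|\to0$.

\emph{Step 4: conclusion.} We may assume $\delta<R/4$. Let $\nu$ be the smaller of $n_\sigma$ and the first time at which $|S(Z_n)-S(z)|\ge\delta$. Since $\kappa n_\sigma\le1$, optional stopping and \eqref{eq:res} give $|\E_zF(Z_\nu)-F(z)|\le3\sup|v|$. Using both choices of $F$, we find
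\[
\E_z\Bigl[1-\cos\bigl(2\pi(S(Z_\nu)-S(z))/R\bigr)\Bigr]\to0\qquad\text{uniformly in }z .
\]
Finally, $\max_{n<n_\sigma}|\xi_n|\to0$ in probability, and $S$ is invariant and uniformly continuous. So $|S(Z_\nu)-S(z)|\le R/2$ with probability tending to one, uniformly in $z$. The lemma follows.
\end{proof}

Now let $\Omega=\{b_-(x)<y<b_+(x)\}$ be a \emph{strip} bounded by two continuous graphs, which need not be invariant. Let $A_-$ and $A_+$ be the infimum and supremum of the $A\in\cA$ with $\Gamma_A\subset\overline\Omega$, and put $s_\pm=s(A_\pm)$. We assume that such circles exist and that $s_-<s_+$. A point with $s_-<S<s_+$ lies strictly between two of these circles, and so belongs to $\Omega$. For $t,t'\in[s_-,s_+]$ define
\begin{equation}\label{eq:Theta}
G(t,t')=\frac{(\min(t,t')-s_-)(s_+-\max(t,t'))}{s_+-s_-},\qquad
\Theta_\Omega(t)=2\int_{A_-}^{A_+}G(t,s(A))\,dA .
\end{equation}

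\begin{theorem}\label{thm:law}
Let $z$ be any point with $s_-<S(z)<s_+$, and let $\mu$ be the area of the level set $\{S=S(z)\}$.
\begin{enumerate}
\item[(a)] With an absolute constant $C$,
\[
\Theta_\Omega(S(z))\le\liminf_{\sigma\to0}T^\sigma_\Omega(z)\le\limsup_{\sigma\to0}T^\sigma_\Omega(z)\le\Theta_\Omega(S(z))+C(\mu+\mu^2).
\]
In particular, $T^\sigma_\Omega(z)\to\Theta_\Omega(S(z))$ if $\mu=0$.
\item[(b)] If $\Omega'$ is another strip for which $z$ satisfies the hypothesis, then for any value of $\mu$,
\[
T^\sigma_{\Omega'}(z)-T^\sigma_\Omega(z)\to\Theta_{\Omega'}(S(z))-\Theta_\Omega(S(z)).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We first identify $T_\Omega$ on the good circles. A good circle with $S\notin[s_-,s_+]$ has an arc outside $\overline\Omega$. Hence for every $v\in V_\Omega$, the continuous function $\varphi_v$ of Lemma~\ref{lem:structure} vanishes outside $(s_-,s_+)$. The function $G(t,S)$, extended by zero, belongs to $V_\Omega$. Using it as a test function in \eqref{eq:weak} and applying \eqref{eq:proj}, we get
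\[
\varphi_{T_\Omega}(t)=\int_{s_-}^{s_+}\varphi_{T_\Omega}'(t')\,\partial_{t'}G(t,t')\,dt'=2\int_\Omega G(t,S)=\Theta_\Omega(t).
\]

Next, take two good circles on which $S$ has values $s_1\in(s_-,S(z))$ and $s_2\in(S(z),s_+)$, and let $B$ be the open strip between them. Let $\ell$ be the affine function that agrees with $\Theta_\Omega$ at $s_1$ and $s_2$. Then $T_\Omega-\ell(S)$ has zero trace on $\partial B$, so $(T_\Omega-\ell(S))\mathbf 1_B\in V_B$. For $v\in V_B\subset V_\Omega$, Eq.~\eqref{eq:proj} gives $\int\partial_yv\,\partial_yS=\int\varphi_v'=0$. By uniqueness in Theorem~\ref{thm:collapse},
\begin{equation}\label{eq:split}
T_\Omega=\ell(S)+T_B\qquad\text{almost everywhere in }B .
\end{equation}

Fix $t>0$, let $n=\lfloor t/\sigma^2\rfloor$, and let $\mathcal G$ be the event that $Z_0,\dots,Z_n\in B$. By the Markov property,
\[
T^\sigma_\Omega(z)=\sigma^2\E_z(n\wedge\tau_\Omega)+\E_z\bigl[T^\sigma_\Omega(Z_n);\,\tau_\Omega>n\bigr].
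\]
Since $\tau_\Omega>n$ on $\mathcal G$, this and \eqref{eq:split} give
\[
\Bigl|T^\sigma_\Omega(z)-\E_z\bigl[\ell(S(Z_n))+T_B(Z_n);\,\mathcal G\bigr]\Bigr|
\le t+\Prob_z(\mathcal G^c)\sup T_\Omega^\sigma+\|\rho_n\|\,\|T^\sigma_\Omega-T_\Omega\| .
\]
Let $\sigma\to0$ and then $t\to0$. By Lemmas~\ref{lem:nash} and \ref{lem:slow} and Theorem~\ref{thm:collapse}, the right side and $\Prob_z(\mathcal G^c)$ tend to zero. Finally let $s_1,s_2\to S(z)$. Then $\sup_B|\ell(S)-\Theta_\Omega(S(z))|\to0$ and $|B|\to\mu$. Part (a) follows from $0\le T_B\le C(|B|+|B|^2)$. For (b), use the same $B$ for both strips, so that the terms containing $T_B$ cancel.
\end{proof}

We now apply this to the first experiment of \cite{SF}. Call $\Gamma_{A_0}$ a \emph{KAM circle} if there is a $C^1$ function $\tilde\gamma(A,x)$, defined for $A$ near $A_0$, such that $\partial_A\tilde\gamma>0$ and the set
\[
\mathcal K=\{A\in\cA:\gamma_A=\tilde\gamma(A,\cdot)\}
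\]
contains $A_0$ and has Lebesgue density one there. It is classical that every $C^\infty$ circle with Diophantine rotation number has this property. This follows from smooth linearization \cite{Yoc}, the Birkhoff normal form and the Whitney-smooth KAM theorem \cite{Pos}; see also \cite{Bou}. The golden-mean circle is therefore a KAM circle whenever it is smooth. That is the case for small $\epsilon$, and it has been verified rigorously at $\epsilon=0.9716$ \cite{FHL}. As in Lemma~\ref{lem:good}, $J=\partial_A\tilde\gamma(A_0,\cdot)$ is the invariant probability density on the circle.

\begin{corollary}\label{cor:golden}
Let $\Gamma_{A_0}$ be a KAM circle, and let $\tau_a$ be the first time at which $|y_n-\gamma_{A_0}(x_n)|\ge a$. Then $R>0$, and \eqref{eq:main} holds for every initial point on $\Gamma_{A_0}$ and every $a>0$. The limit $T(a)$ satisfies
\begin{equation}\label{eq:ends}
\lim_{a\to0}\frac{T(a)}{a^2}=\frac{1}{(\max J)^2\int_\T J^{-1}}<1,\qquad\lim_{a\to\infty}\frac{T(a)}{a^2}=R .
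\end{equation}
\end{corollary}

\begin{proof}
For almost every $A\in\mathcal K$ we have $J_A=\partial_A\tilde\gamma(A,\cdot)$. So $r$ has approximate limit $r_0=1/\int J^{-1}>0$ at $A_0$. It follows that $s(A)\ne s(A_0)$ for all $A\ne A_0$, and that $A_-<A_0<A_+$. Thus $R>0$, and Theorem~\ref{thm:law} applies with $\mu=0$. Integrating by parts in \eqref{eq:Theta} gives the formula in \eqref{eq:main}. The strict inequality follows from \eqref{eq:rless} and $|A_\pm-A_0|\le a$.

As $A\to A_0$ in $\mathcal K$, we have $\max|\gamma_A-\gamma_{A_0}|=|A-A_0|(\max J+o(1))$. Since the circles are ordered and $\mathcal K$ has density one, $|A_\pm-A_0|=a/\max J+o(a)$ as $a\to0$. Each integral in \eqref{eq:main} is then $\frac12r_0(a/\max J)^2+o(a^2)$. This gives the first limit, which is less than one because $J$ is not constant. As $a\to\infty$, periodicity gives $|A_\pm-A_0|=a+O(1)$, and each integral is $\frac12Ra^2+O(a)$.
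\end{proof}

The first limit in \eqref{eq:ends} corrects the ``linear'' regime of \cite{SF}: the exponent is Brownian, but the coefficient is not. For small $\epsilon$, the golden-mean circle has a parametrization $X=\vartheta^{-1}$ that is analytic in $\epsilon$ and solves $X(\theta+\omega)-2X(\theta)+X(\theta-\omega)=\epsilon g(X(\theta))$. Hence $X'=1-\epsilon\cos(2\pi\theta)/(4\sin^2\pi\omega)+O(\epsilon^2)$, and the coefficient is
\[
\frac{(\min X')^2}{\int_0^1(X')^2}=1-\frac{\epsilon}{2\sin^2\pi\omega}+O(\epsilon^2),\qquad\omega=\frac{\sqrt5-1}{2}.
\]

\section{Nonlinear Transport: Plateaus and Diffusion}\label{Sec:5}

The second experiment of \cite{SF} starts on the period-two orbit $\{(0,\frac12),(\frac12,\frac12)\}$ and uses the strips $\Omega_a=\{|y-\frac12|<a\}$. The simulated hitting times are nearly constant for $a$ close to $\frac12$. In the limit there is an exact plateau.

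\begin{corollary}\label{cor:plateau}
Suppose that $\epsilon\le2$ and $R>0$, and let $z$ be either point of this orbit. For every $a\ge\frac12$,
\[
T^\sigma_{\Omega_a}(z)-T^\sigma_{\Omega_{1/2}}(z)\to\Theta_{\Omega_a}(R/2)-\Theta_{\Omega_{1/2}}(R/2).
\]
The limit is zero for $\frac12\le a\le\frac12+\frac19\sqrt\epsilon$.
\end{corollary}

\begin{proof}
A circle meeting a line $y\in\mathbb Z$ contains a fixed point, by the formula for $h^{-1}$. So the circles $\Gamma_A$, $A\in\cA$, avoid these lines, and for $\Omega_{1/2}$ we have $s_-=0$ and $s_+=R$. The symmetry $(x,y)\mapsto(-x,1-y)$ commutes with $f$ and fixes $z$, so $S(z)=R/2$. Theorem~\ref{thm:law}(b) gives the convergence.

Consider a circle in $\{y>0\}$ with maximal height $m\le\frac16$. An orbit on it advances by at most $m$ per step. It therefore spends at least $1/(6m)$ consecutive steps in $\frac1{12}\le x\le\frac5{12}$, and each such step raises $y$ by at least $\epsilon/(4\pi)$. Hence $m^2\ge\epsilon/(24\pi)$. So every circle in $\{y>0\}$ rises above $\frac19\sqrt\epsilon$. By periodicity and symmetry, $A_\pm$ are constant over the stated range of $a$, and so is $\Theta_{\Omega_a}$.
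\end{proof}

We turn to the opposite order of limits, in which time tends to infinity first. The \emph{diffusion coefficient} is $D_\sigma=\lim_{n\to\infty}n^{-1}\E_z(y_n-y_0)^2$.

\begin{theorem}\label{thm:D}
For every $\epsilon>0$, the coefficient $D_\sigma$ exists, is independent of $z$, and exceeds $\sigma^2$. Moreover,
\[
\lim_{\sigma\to0}\frac{D_\sigma}{\sigma^2}=\frac1R\in(1,\infty].
\]
\end{theorem}

The first sentence is the analogue of a classical fact about incompressible flows \cite{FP}; the value of the limit is the new part. The limit is finite whenever a KAM circle exists. It is infinite for $\epsilon\ge63/64$, where there are no circles \cite{MP}.

\begin{proof}
On $\T^2$ the operator $P^2$ has a positive continuous kernel and preserves area. So the chain is uniformly ergodic, and $\chi_\sigma=\sum_{n\ge0}P^n(\epsilon g)$ is continuous with mean zero. The function $Y_\sigma=y+\chi_\sigma$ satisfies $PY_\sigma=Y_\sigma$. Thus $Y_\sigma(Z_n)$ is a martingale at bounded distance from $y_n$. Summing the variances of its increments gives $D_\sigma=2\sigma^2\cE_\sigma(Y_\sigma)$, where the integral in $\cE_\sigma$ is taken over $\T^2$.

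Let $W=y+w$ with $w$ periodic. Then $UW=y+\tilde w$ with $\tilde w=\epsilon g+Uw$, and
\[
W(Z_1)-W(z)=\xi_0+\tilde w(z+(0,\xi_0))-w(z).
\]
Square this and integrate over $z$. The cross term with $\xi_0$ vanishes. Polarizing as in \eqref{eq:energy}, and using $Qg=g$, we get
\begin{equation}\label{eq:affine}
\cE_\sigma(W)=\frac12+\cI_\sigma(w)+\frac{\|H(W-UW)\|^2}{2\sigma^2}.
\end{equation}
Since $\chi_\sigma$ is not constant, $D_\sigma>\sigma^2$. If $W$ is a first integral, then \eqref{eq:twist} gives
\begin{equation}\label{eq:affine0}
\tfrac12+\cI_0(w)=\tfrac14\|\partial_yW\|^2+\tfrac14\|\partial'W\|^2=\tfrac12\|\partial_yW\|^2 .
\end{equation}

Suppose that $D_\sigma/\sigma^2$ is bounded along a sequence $\sigma\to0$. Then $\cI_\sigma(\chi_\sigma)$ is bounded by \eqref{eq:affine}, and so is $\|\chi_\sigma\|$, since $\chi_\sigma$ has mean zero. By Lemma~\ref{lem:compact}, a subsequence of $\chi_\sigma$ converges to some $\chi\in H^1(\T^2)$. By \eqref{eq:affine}, $Y=y+\chi$ is a first integral. Choose a horizontal line on which $\chi$ is bounded, and apply Lemma~\ref{lem:structure}(a) between two distant integer translates of it. This gives $A\in\cA$ with $Y$ constant on $\Gamma_A$. Inequality \eqref{eq:ohm} for $A$ and $A+1$ reads $1\le R\,\|\partial_yY\|^2$, so $R>0$. This proves the theorem when $R=0$.

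Now let $R>0$. Put $W=S/R=y+w$, and let $v_\sigma$ be the periodic function $Y_\sigma-W$ minus its mean. Then $(1-P)v_\sigma=-(1-Q)w$, and so
\[
\cE_\sigma(v_\sigma)=-\sigma^{-2}\ip{v_\sigma}{(1-Q)w}\le\|\partial_yw\|\,\cI_\sigma(v_\sigma)^{1/2}.
\]
Thus $\cE_\sigma(v_\sigma)$ is bounded. By Lemma~\ref{lem:compact}, every sequence $\sigma\to0$ has a subsequence along which $v_\sigma$ converges to a periodic first integral $v$, and
\[
\cE_\sigma(v_\sigma)\to-\tfrac12\ip{\partial_yv}{\partial_yw}=-\frac1{2R}\ip{\partial_yv}{\partial_yS}=-\frac1{2R}\int_0^R\varphi_v'=0 .
\]
Here we used \eqref{eq:proj} on the fundamental domain $\{0\le S<R\}$, and the $R$-periodicity of $\varphi_v$. Since $\cE_\sigma^{1/2}$ is a seminorm, $\cE_\sigma(Y_\sigma)$ and $\cE_\sigma(W)$ have the same limit. By \eqref{eq:affine}, \eqref{eq:affine0} and \eqref{eq:energyS}, that limit is $\frac12\|\partial_yW\|^2=1/(2R)$.
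\end{proof}

\section{Discussion}\label{Sec:6}

One function, the resistance density $r$, determines both the limiting hitting times from a KAM circle and the limit of $D_\sigma/\sigma^2$. A zone between circles enters these quantities only through its area, whether it is filled with islands or with chaotic orbits. This bears on the suggestion in \cite{SF} that chaotic seas should speed up transport more than islands do. Once the surrounding circles are given, the two have the same effect on \eqref{eq:main} and \eqref{eq:mainD}. The linear and nonlinear regimes of \cite{SF} are both contained in \eqref{eq:main}, and by \eqref{eq:ends} the speed-up is present at arbitrarily small distances.

For a smooth foliation by invariant curves, formulas of the type \eqref{eq:r} and \eqref{eq:Theta} are familiar from \cite{FW,DGG}. To our knowledge, they have not previously been proved for a fixed map with a mixed phase space. Apart from Corollary~\ref{cor:plateau}, the small-$\epsilon$ expansion and the quoted parameter values, our arguments use only that $g$ is smooth, nonzero and of mean zero.

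Several questions remain. We have treated Gaussian noise only, and we obtain no rate of convergence. Inside a zone of positive area we prove convergence of the hitting times in $L^2$, and of their differences at every point, but not of the hitting times themselves at every point. Finally, we do not know whether $R$ is positive whenever the circles have positive total area, or how $R$ vanishes as the last circle breaks.

\end{document}
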